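\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,xspace,float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{algorithm}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OPT}{\mathsf{Opt}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\GLB}{\textsc{GLB}$_p$\xspace}
\newcommand{\greedy}[1]{\textsc{Greedy}$_{#1}$\xspace}
\newcommand{\alt}{\textsc{AltGreedy}\xspace}
\newcommand{\guard}{\textsc{GuardedLB}\xspace}
\newcommand{\simlb}{\textsc{SimultaneousLB}\xspace}

\title{Optimal Regret for Random-order Load Balancing,\\ with Optimal Worst-case Guarantees}
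\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online $\ell_p$ load balancing, each job offers a choice of load vectors in $[0,1]^m$, and the objective is the $\ell_p$-norm of the total load. Molinaro (SODA 2017) gave an algorithm that is $O(p)$-competitive in the worst case and has load $(1+\e)\OPT+O(p(m^{1/p}-1)/\e)$ when the jobs arrive in random order. With the best choice of $\e$, its additive loss, or regret, grows like $\sqrt{\OPT}$.

We determine the optimal random-order regret, up to universal constants, for \textbf{every} $p\in(1,\infty]$, \textbf{every} $m\ge2$ and \textbf{every} value of $\OPT$. For finite $p$ it grows only logarithmically with $\OPT$. For example, if $2\le p\le\log_2m$ and $\OPT\ge pm^{1/p}$, it is $\Theta\big(pm^{1/p}\log(1+\OPT/(pm^{1/p}))\big)$. A single deterministic algorithm attains the optimal regret together with the optimal worst-case ratio $O(\min\{p,\log m\})$. It has no accuracy parameter, and it knows neither $\OPT$ nor the number of jobs. We also show that for each fixed $p$ the unmodified greedy algorithm has regret of optimal order, even if one considers only ordinary unrelated machines.
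\end{abstract}

\section{Introduction}

In the \textsc{$\ell_p$-Generalized Load-balance} problem (\GLB), $n$ jobs have to be processed on $m\ge2$ machines. Job $t$ is a finite nonempty set $V^t\subseteq[0,1]^m$, whose elements are the load vectors of its processing options. On seeing $V^t$, the algorithm irrevocably picks some $v^t\in V^t$. Its \emph{load} is $\|\sum_tv^t\|_p$, and $\OPT$ denotes the least load achievable offline. Scheduling on unrelated machines is the case where each option loads a single machine. The problem is trivial for $p=1$, so we take $p\in(1,\infty]$.

In the \textbf{worst-case} model the optimal competitive ratio is $\Theta(\min\{p,\log m\})$, even with randomization \cite{AAG,ANR,Mol17}. In the \textbf{random-order} model the adversary chooses the jobs, which then arrive in a uniformly random order. Here much more is possible, and we measure an algorithm by its \emph{regret}, namely its expected load minus $\OPT$. For $p=\infty$, Gupta and Molinaro \cite{GM} obtained load $(1+\e)\OPT+O(\frac{\log m}{\e})$. Molinaro \cite{Mol17} then asked for good behavior in both models at once, and proved the following.

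\begin{theorem}[\cite{Mol17}]\label{thm:old}
For $p\in[2,\infty)$ and $\e\in(0,1]$, algorithm \simlb is $O(p)$-competitive in the worst case and has expected load at most $(1+4\e)\big(\OPT+6p(m^{1/p}-1)/\e\big)$ in random order. For $p=\infty$ the two guarantees are $O(\frac{\log m}{\e})$ and $(1+\e)\OPT+O(\frac{\log m}{\e})$.
\end{theorem}

This algorithm needs to know $n$, and tuning $\e$ requires knowing $\OPT$. For large $\OPT$ the tuned regret is $O\big(\sqrt{\OPT\cdot p(m^{1/p}-1)}\big)$. The matching lower bound in \cite{Mol17} concerns only the case $m=2^p$ and $\OPT=pm^{1/p}/2$.

Later work extended the setting to bandit feedback \cite{KS}, to inputs mixing stochastic and adversarial jobs \cite{Mol21}, and to general symmetric norms \cite{KMS,CIS}. Im et al.\ \cite{IKLPP} gave an $O(\log m/\log\log m)$-competitive algorithm for makespan on unrelated machines in random order, and competitive ratios in random order are also the subject of the recent preprint \cite{Tight}. To our knowledge, the dependence on $\OPT$ in Theorem~\ref{thm:old} has not been improved.

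Logarithmic regret is known in several neighboring problems: online linear optimization over curved sets \cite{HLGS}, allocation with i.i.d.\ arrivals under smoothness or regularity assumptions \cite{AD,Bray,MCTX}, and greedy maximization of generalized-mean welfare under stationary arrivals \cite{YKK}. Those bounds are stated in terms of the horizon, which in \GLB can be arbitrarily larger than $\OPT$, and they do not give the optimal dependence on $p$ and $m$.

Our contribution is the optimal regret for the whole range of $p$, $m$ and $\OPT$, attained by an algorithm that also has the optimal worst-case ratio (see Table~\ref{tab}).

\subsection{Our results}

Throughout, we write
\[
M=m^{1/p}\qquad\text{and}\qquad d=\min\{p,\log_2(2m)\}.
\]
So $M$ is the norm of the all-ones vector, and the optimal worst-case ratio is $\Theta(d)$. Constants hidden in $O,\Omega,\Theta$ are universal unless a subscript says otherwise.

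\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
Range & Algorithm & Worst-case & Random-order regret\\
\hline
$2\le p\le\log_2m$, & \simlb \cite{Mol17}, $\e$ tuned & $O(p)$ & $O(\sqrt{pM\cdot\OPT})$\\
$\OPT\ge pM$ & \guard & $O(p)$ & $O\big(pM\log(1+\frac{\OPT}{pM})\big)$\\
\hline
$p=\infty$, & \simlb \cite{Mol17}, $\e$ tuned & $O(\sqrt{\OPT\log m})$ & $O(\sqrt{\OPT\log m})$\\
$\OPT\ge\log_2m$ & \guard & $O(\log m)$ & $O(\sqrt{\OPT\log m})$\\
\hline
\end{tabular}
\caption{Competitive ratio and regret in two representative ranges. All bounds listed for \guard are optimal, and they require no knowledge of $n$ or $\OPT$.}\label{tab}
\end{table}

\paragraph{The greedy algorithm.}
Let \greedy{r} be the algorithm that always picks an option minimizing the $\ell_r$-norm of the resulting total load. It is shown in \cite{Mol17} that \greedy{p}, if restarted at time $n/2$, has expected load $(1+\e)\OPT+O(pm^{1-1/p}/\e)$. We get a much smaller error with no restart.

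\begin{theorem}\label{thm:greedy}
Let $p\in(1,\infty)$ and $\Delta=\min\{M,\OPT\}>0$. In the random-order model \greedy{p} has regret $O\big((p-1)\,\Delta\ln(p+\OPT/\Delta)\big)$.
\end{theorem}

The reason is that the relative error of linearizing the $\ell_p$-norm at load $x$ is, on average, only about $(p-1)M/x$. These errors integrate to a logarithm.

\paragraph{Optimal simultaneous guarantees.}
Theorem~\ref{thm:greedy} deteriorates as $p$ grows. To state the right bound for all $p$, define
\begin{equation}\label{eq:rho}
R(B)=\Big(1-\frac1p\Big)M\,\rho\Big(\frac BM\Big),\qquad
\rho(b)=\begin{cases}
bd/\ln(ed), & 0\le b\le1,\\[2pt]
d/\ln(ed/b), & 1<b\le d,\\[2pt]
p\ln\big(1+\sqrt{bd}/p\big), & b>d.
\end{cases}
\end{equation}
For $p=\infty$ the last line means $\sqrt{bd}$. For finite $p$ it is of order $\sqrt{bd}$ until $b\approx p^2/d$, and logarithmic in $b$ afterwards.

\begin{theorem}\label{thm:main}
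For all $p\in(1,\infty]$ and $m\ge2$, the deterministic algorithm \guard, which is given only $p$ and $m$, has the following guarantees:
\begin{enumerate}
\item[(a)] In the worst-case model it is $O(\min\{p,\log m\})$-competitive.
\item[(b)] In the random-order model its expected load is at most $\OPT+O(R(\OPT))$.
\end{enumerate}
\end{theorem}

We have $R(B)=O(dM+\sqrt{dMB})$, and $dM=\Theta(p(m^{1/p}-1))$ for $p\ge2$. Hence this one algorithm satisfies Theorem~\ref{thm:old}, up to the constant in the additive term, for all $\e$ at the same time. For $p=\infty$ it also removes the factor $1/\e$ from the worst-case ratio.

Part (b) also shows that the algorithm is $O(d/\ln(ed))$-competitive in random order. We claim no novelty for this consequence in the case of makespan \cite{IKLPP,Tight}. When $p\le\log_2(2m)$ the algorithm is invariant under scaling, so this ratio holds for arbitrary non-negative loads.

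The algorithm combines three ideas.
\begin{itemize}
\item It alternates between two greedy copies. This has the effect of the restart in \cite{GM,Mol17} but does not require knowing $n$.
\item Each copy uses an $\ell_r$-norm whose exponent grows with its own load, much like a self-tuning learning rate \cite{ACG}.
\item It defers to \greedy{d} whenever that algorithm is far ahead. Combining an optimistic algorithm with a safe one is a familiar device \cite{MNS}. The point here is that it costs only $O(d)$ in random order.
\end{itemize}

\paragraph{Matching lower bounds.}
Let $\Reg(m,B)$ be the infimum, over randomized online algorithms that are told $p,m,n$ and $B$, of the supremum of the regret over instances with $\OPT\le B$.

\begin{theorem}\label{thm:lb}
For all $p\in(1,\infty]$, $m\ge2$ and $B>0$, we have $\Reg(m,B)=\Theta(R(B))$.
\end{theorem}

So neither randomization, nor knowledge of $n$ and $\OPT$, nor giving up the worst-case guarantee improves the regret by more than a constant factor. The hard instances use options that load many machines. For fixed $p$ this is not necessary.

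\begin{theorem}\label{thm:unrelated}
Fix $p\in(1,\infty)$ and restrict to unrelated machines, with at most two admissible machines per job. The optimal regret on instances with $\OPT\le B$ is $\Theta_p\big(M\ln(1+B/M)\big)$, and \greedy{p} attains it.
\end{theorem}

We do not determine the optimal dependence on $p$ for this restricted class.

\subsection{Roadmap and notation}

Section~\ref{sec:pot} gives the potential function used to analyze greedy steps, and Section~\ref{sec:corr} deals with sampling without replacement. Section~\ref{sec:greedy} proves Theorem~\ref{thm:greedy}. Section~\ref{sec:alt} presents \alt, which has optimal regret, and Section~\ref{sec:guard} adds the worst-case guarantee. The lower bounds are proved in Appendices~\ref{app:lb} and~\ref{app:unrelated}.

Powers, minima and inequalities of vectors are coordinatewise. Ties are broken by a fixed rule. For $u,v\in\R^m_+$ and $r\le r'$ we use
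\[
\ip{u^{r-1}}{v}\le\|u\|_r^{r-1}\|v\|_r\qquad\text{and}\qquad\|u\|_{r'}\le\|u\|_r\le m^{1/r-1/r'}\|u\|_{r'}.
\]
If $d<p$, then $d\ge2$ and $M\le m^{1/d}\le2$, so $\|u\|_p\le\|u\|_d\le2\|u\|_p$.

In Sections~\ref{sec:corr}--\ref{sec:guard} we fix an optimal solution, with load vector $S^*$, and put
\[
B=\OPT,\qquad b=B/M,\qquad\delta=\min\{\mathbf 1,S^*\},\qquad\Delta=\min\{M,B\}.
\]
Every option used by this solution is at most $\delta$, and $\|\delta\|_p\le\Delta$. We assume $B>0$, since otherwise all our algorithms have load $0$.

Each piece of $\rho$ is non-decreasing and has $\rho(b)/b$ non-increasing. The pieces agree at $b=1$, and they agree within a factor $\ln2$ at $b=d$. So $\rho$ is non-decreasing up to a constant factor, and $\rho(b')=\Theta(\rho(b))$ for $b\le b'\le2b$. Also, $\rho(b)\ge b$ for $b\le d$.

\section{A potential function for greedy steps}\label{sec:pot}

The analysis in \cite{Mol17} smooths the norm so that every step has the same relative error $\e$. We leave the norm unchanged and discount its increase by a factor that tends to $1$ as the load grows. In the next lemma, $S$ is the current load vector, $v$ is the greedy option and $o$ is the optimal option.

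\begin{lemma}\label{lem:step}
Let $r\in(1,\infty)$ and $S,v,o,\delta\in\R^m_+$, with $o\le\delta$ and $\|S+v\|_r\le\|S+o\|_r$. Let $L\ge\|S\|_r$, let $D>0$ satisfy $D\ge\|\delta\|_r$, and put $L'=\max\{L,\|S+v\|_r\}$. Then
\[
\int_L^{L'}\Big(1+\frac Dx\Big)^{-(r-1)}\dd x\le\ip{g}{o},\qquad\text{where }g=\Big(\frac{S+\delta}{L+D}\Big)^{r-1}.
\]
Moreover, $\ip gu\le\|u\|_r$ for all $u\in\R^m_+$.
\end{lemma}

\begin{proof}
The integrand is at most $x^{r-1}/(L+D)^{r-1}$, so the integral is at most $\frac{(L')^r-L^r}{r(L+D)^{r-1}}$. By the hypotheses and the mean value theorem,
\[
(L')^r-L^r\le\|S+o\|_r^r-\|S\|_r^r\le r\,\ip{(S+\delta)^{r-1}}{o}.
\]
The last claim follows from H\"older's inequality and $\|S+\delta\|_r\le L+D$.
\end{proof}

The following estimates, proved in Appendix~\ref{app:calc}, turn bounds on such integrals into bounds on the load. For $p<\infty$ let
\[
F(z)=\int_0^z(1+1/x)^{-(p-1)}\dd x.
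\]

\begin{lemma}\label{lem:invert}
\begin{enumerate}
\item[(a)] If $F(z)\le u$, then $z\le u+O\big((p-1)\ln(2+u/p)\big)$.
\item[(b)] If $0<u\le\kappa$ and $\int_0^ze^{-\kappa/x}\dd x\le u$, then $z\le6\kappa/\ln(e\kappa/u)$.
\end{enumerate}
\end{lemma}

We also need the classical worst-case bound, whose short proof we recall.

\begin{lemma}[\cite{AAG,Car}]\label{lem:wc}
On any sequence of jobs, the load vector $S$ of \greedy{r} satisfies $\|S\|_r\le\frac r{\ln2}\|S'\|_r$, where $S'$ is the load vector of any solution.
\end{lemma}

\begin{proof}
Write $S'=\sum_to^t$. Step $t$ increases $\|\cdot\|_r^r$ by at most what adding $o^t$ would. By convexity, this amount only grows if the current load vector is replaced by $S+o^1+\dots+o^{t-1}$. Telescoping gives $\|S\|_r^r\le\|S+S'\|_r^r-\|S\|_r^r$. Hence $(2^{1/r}-1)\|S\|_r\le\|S'\|_r$, and $2^{1/r}-1\ge(\ln2)/r$.
\end{proof}

\section{Controlling the correlations of the random-order model}\label{sec:corr}

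Given the past, the next job is uniform among the remaining ones. As in \cite{GM,Mol17}, we therefore need to bound the norm of a random partial sum of the optimal options. We use size biasing, a standard way of estimating binomial moments. It gives an additive error with no multiplicative loss.

\begin{lemma}\label{lem:moment}
Let $r\in(1,\infty)$, $\delta\in\R^m_+$ and $D\ge\|\delta\|_r$. Let $X$ be either a sum of $k\ge1$ vectors sampled without replacement from a list, or a sum of independent vectors, where all these vectors lie between $0$ and $\delta$. Then $\lambda=(\E\|X\|_r^r)^{1/r}$ satisfies $\lambda^r\le\|\E X\|_r(\lambda+D)^{r-1}$. In particular,
\[
\E\|X\|_r\le\lambda\le\|\E X\|_r+(r-1)D.
\]
\end{lemma}

\begin{proof}
Write $X=\sum_jY^j$. In the first case, $Y^j$ is the $j$th vector of the list if it is sampled, and $0$ otherwise. We claim that for each coordinate $i$,
\[
\E\big[Y^j_iX_i^{r-1}\big]\le\E\big[Y^j_i\big]\cdot\E\big[(X_i+\delta_i)^{r-1}\big].
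\]
In the independent case this follows from $X_i\le(X_i-Y_i^j)+\delta_i$. In the other case, take a uniform sample and, if it misses $j$, replace a uniformly random element of it by $j$. The result is a uniform sample conditioned on containing $j$, and $X_i$ has increased by at most $\delta_i$. This proves the claim.

Sum over $i$ and $j$, and apply the inequalities of H\"older, Jensen and Minkowski:
\[
\lambda^r\le\E\ip{(X+\delta)^{r-1}}{\E X}\le\|\E X\|_r\,\E\|X+\delta\|_r^{r-1}\le\|\E X\|_r(\lambda+D)^{r-1}.
\]
If $\lambda>0$, this gives $\|\E X\|_r\ge\lambda(1+D/\lambda)^{-(r-1)}\ge\lambda-(r-1)D$ by Bernoulli's inequality.
\end{proof}

A \emph{stream of length $k$} is a uniformly random sequence of $k$ distinct jobs of the instance. Let $o^s$ be the optimal option of its $s$th job, and let $\E_{s-1}$ denote expectation conditioned on its first $s-1$ jobs. Define
\[
\beta_s=\|\E_{s-1}o^s\|_p\qquad\text{and}\qquad\Lambda=\sum_{s\le k}\beta_s.
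\]

\begin{lemma}\label{lem:clock}
\begin{enumerate}
\item[(a)] If $k\le\lceil n/2\rceil$, then $\Lambda\le B$ always, and $\E\Lambda\le\frac knB+\Gamma$. If $p<\infty$ one can take $\Gamma=(p-1)\Delta$. If $d<p$ and $B\ge d$ one can take $\Gamma=3\min\{p,\sqrt{dB}\}$.
\item[(b)] If $k=n$ and $p<\infty$, then $\E\Lambda\le B+(p-1)\Delta\big(1+\ln(p+B/\Delta)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $j=n-s+1$, and let $X^j$ be the sum of the optimal options of the $j$ jobs that are not among the first $s-1$ of the stream. Then $\beta_s=\|X^j\|_p/j$. Moreover, $X^j$ is a sum of $j$ vectors sampled without replacement, $X^j\le S^*$, and $\E X^j=\frac jnS^*$.

(a) Here $j\ge n-k+1\ge k$. So $\beta_s\le B/k$, and it suffices to show $\E\|X^j\|_p\le\frac jnB+\Gamma$. For the first value of $\Gamma$ this is Lemma~\ref{lem:moment}. That also covers the second value when $\sqrt{dB}\ge p$, since then $\Delta\le2$. Otherwise apply the lemma with $r=\sqrt{dB}\in[d,p)$ and $D=2$:
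\[
\E\|X^j\|_p\le\|\E X^j\|_r+2r\le2^{d/r}\,\tfrac jnB+2r\le\tfrac jnB+\tfrac{dB}r+2r=\tfrac jnB+3\sqrt{dB}.
\]

(b) Let $\lambda(\cdot)$ be the inverse of the increasing function $\varphi(x)=x^p/(x+\Delta)^{p-1}$. Lemma~\ref{lem:moment} gives $\E\|X^j\|_p\le\lambda(jB/n)$. The ratio $\lambda(y)/y=(1+\Delta/\lambda(y))^{p-1}$ is decreasing. Substituting $y=\varphi(x)$, we get
\[
\E\Lambda\le\sum_{j=1}^n\frac{\lambda(jB/n)}j\le\int_0^B\frac{\lambda(y)}y\dd y=\int_0^{\lambda(B)}\Big(1+\frac{(p-1)\Delta}{x+\Delta}\Big)\dd x=\lambda(B)+(p-1)\Delta\ln\Big(1+\frac{\lambda(B)}\Delta\Big).
\]
Finally, $\lambda(B)\le B+(p-1)\Delta$, again by Bernoulli's inequality.
\end{proof}

\section{The greedy algorithm without restart}\label{sec:greedy}

\begin{lemma}\label{lem:greedy}
Let $p<\infty$, and let $z$ be the expected load of \greedy{p} on a stream. Then $F(z/\Delta)\le\E\Lambda/\Delta$.
\end{lemma}

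\begin{proof}
Let $L_s$ be the load after $s$ jobs. Apply Lemma~\ref{lem:step} to step $s$ with $r=p$, $D=\Delta$ and $L=L_{s-1}$. The vector $g$ is determined by the first $s-1$ jobs, so
\[
\Delta\cdot\E_{s-1}\big[F(L_s/\Delta)-F(L_{s-1}/\Delta)\big]\le\ip g{\E_{s-1}o^s}\le\beta_s.
\]
Summing gives $\E F(L_k/\Delta)\le\E\Lambda/\Delta$. The integrand defining $F$ is increasing, so $F$ is convex, and Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
The whole input is a stream of length $n$. Put $u=\E\Lambda/\Delta$. Lemmas~\ref{lem:greedy} and~\ref{lem:invert}(a) give $z\le\E\Lambda+O((p-1)\Delta\ln(2+u/p))$. Lemma~\ref{lem:clock}(b) bounds $\E\Lambda$, and it also shows $2+u/p=O(p+B/\Delta)$. Since $p+B/\Delta\ge2$, the theorem follows.
\end{proof}

\section{Towards optimal simultaneous guarantees: algorithm \alt}\label{sec:alt}

The preceding analysis has two losses. The last few jobs are too predictable, which makes Lemma~\ref{lem:clock}(b) weaker than part (a). Also, for $p>d$ the norm is too curved while the load is small. At load $x$, working with the $\ell_r$-norm costs a relative error of about $r/x$ from curvature and about $d/r$ from using the wrong norm. We balance the two by setting
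\[
r(x)=\min\big\{p,\ \max\{d,\sqrt{dx}\}\big\}\quad(x\ge0),\qquad r(x)=d\quad(x<0).
\]
The function $r(x)$ is non-decreasing, and $r(x)/x$ is non-increasing for $x>0$.

\begin{algorithm}[H]
\caption{\alt}
\begin{algorithmic}[0]
\State For $c\in\{0,1\}$, set $S_c=0\in\R^m$ and $L_c=0$.
\For{each time $t$}
\State Let $c=t\bmod2$ and $r=r(L_c)$.
\State Pick $v^t\in V^t$ minimizing $\|S_c+v^t\|_r$.
\State Set $S_c\gets S_c+v^t$, and then $L_c\gets\max\{L_c,\|S_c\|_r\}$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alt}
In the random-order model \alt has expected load at most $\OPT+O(R(\OPT))$.
\end{theorem}

Each of the two copies receives a stream of length $k\le\lceil n/2\rceil$, and its state depends only on that stream. The two lengths add up to $n$. By the triangle inequality, it is enough to bound the expected load of one copy by $\frac knB+O(R(B))$.

\paragraph{Analysis when $d=p$.}
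The copy is \greedy{p}. Let $z$ be its expected load, and note that $B/\Delta=\max\{1,b\}$.

Suppose first that $p\ge2$ and $b\le p$. Lemmas~\ref{lem:greedy} and~\ref{lem:clock}(a) give $F(z/\Delta)\le\max\{1,b\}$. Since $(1+1/x)^{-(p-1)}\ge e^{-p/x}$, Lemma~\ref{lem:invert}(b) yields
\[
z\le\frac{6p\Delta}{\ln(ep/\max\{1,b\})}=6M\rho(b)\le12R(B).
\]
In the other cases, use $\E\Lambda\le\frac knB+(p-1)\Delta$ and Lemma~\ref{lem:invert}(a) to get
\[
z\le\tfrac knB+O\big((p-1)\Delta\ln(2+\max\{1,b\}/p)\big).
\]
If $b>p$, the error term is $O\big((p-1)M\ln(1+\sqrt{b/p})\big)=O(R(B))$. If $p<2$ and $b\le p$, it is $O((p-1)B)$, which is $O(R(B))$ because $\rho(b)\ge b$.

\paragraph{Analysis when $d<p$.}
Now $p>2$ and $1\le M\le2$, so $R(B)=\Theta(\rho(B))$. Theorem~\ref{thm:alt} thus follows from the first two parts of the next lemma. The third part is needed in Section~\ref{sec:guard}.

\begin{lemma}\label{lem:large}
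Let $d<p$, and let $U$ be the final load vector of \alt in the random-order model.
\begin{enumerate}
\item[(a)] If $B\le d$, then $\E\|U\|_p\le48\rho(B)$.
\item[(b)] If $B>d$, then $\E\|U\|_p\le B+O(\rho(B))$.
\item[(c)] If $y\ge\max\{B,d\}$, then $\E(\|U\|_p-122y)_+\le60e^{-y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a copy. Let $(S^s,L_s)$ be its state after $s$ jobs of its stream, and let $r_s=r(L_{s-1})$. The exponents $r_s$ are non-decreasing and at most $p$. Hence $\|S^{s-1}\|_{r_s}\le L_{s-1}$ and $\|S^s\|_p\le L_s$.

Put $D=2\min\{1,B\}$, so that $\|\delta\|_{r_s}\le\|\delta\|_d\le D$. Comparing the chosen option with $o^s$ shows that $0\le L_s-L_{s-1}\le2$. By Lemma~\ref{lem:step},
\[
\E_{s-1}\int_{L_{s-1}}^{L_s}\Big(1+\frac Dx\Big)^{-(r_s-1)}\dd x\le\|\E_{s-1}o^s\|_{r_s}\le m^{1/r_s-1/p}\beta_s.
\]
On the interval of integration we have $r(x-2)\le r_s\le r(x)$. Therefore, if we define
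\[
f(x)=e^{-Dr(x)/x}\cdot m^{1/p-1/r(x-2)}\qquad\text{and}\qquad\Phi(z)=\int_0^zf(x)\dd x,
\]
then
\begin{equation}\label{eq:drift}
\E_{s-1}\big[\Phi(L_s)-\Phi(L_{s-1})\big]\le\beta_s.
\end{equation}
Both factors of $f$ are non-decreasing and at most $1$, and the second is at least $\frac12$. So $\Phi$ is convex, and $z=\E L_k$ satisfies $\Phi(z)\le\E\Lambda\le B$.

\medskip
(a) We have $r(x)/x\le\max\{d/x,\sqrt{d/x}\}\le d/x+\frac14$. Thus $f(x)\ge\frac14e^{-\kappa/x}$ for $\kappa=4d\min\{1,B\}$. Lemma~\ref{lem:invert}(b), applied with $u=4B\le\kappa$, gives $z\le24\rho(B)$. Now add the two copies.

\medskip
(b) Let $H(x)=p\ln(1+\sqrt{dx}/p)$, or $H(x)=\sqrt{dx}$ if $p=\infty$, so that $H(B)=\rho(B)$. Put $\eta(x)=\min\{p/x,\sqrt{d/x}\}$. Then $H$ is concave, and
\[
H'(x)=\frac1{2(\sqrt{x/d}+x/p)}\ge\frac{\eta(x)}4,\qquad(\ln2)\min\{p,\sqrt{dx}\}\le H(x)\le\sqrt{dx}.
\]
Consider $x\ge2d$. The first factor of $f(x)$ is at least $1-2\eta(x)$. For the second, note that $r(x-2)\ge\min\{p,\sqrt{dx/2}\}$. If $\sqrt{dx/2}\ge p$, this factor equals $1$. Otherwise, as $\ln m\le d$, it is at least $1-\sqrt{2d/x}\ge1-2\eta(x)$.

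Hence $1-f(x)\le4\eta(x)\le16H'(x)$ for $x\ge2d$, and integrating gives
\[
z\le\Phi(z)+2d+16H(z)\le\E\Lambda+2d+16H(z).
\]
In particular $z\le3B+16\sqrt{Bz}$, so $z=O(B)$ and $H(z)=O(H(B))$. Both $d$ and $\min\{p,\sqrt{dB}\}$ are $O(H(B))$. Lemma~\ref{lem:clock}(a) now gives $z\le\frac knB+O(\rho(B))$, and we add the two copies.

\medskip
(c) The increment $Z_s=\Phi(L_s)-\Phi(L_{s-1})$ lies in $[0,2]$, so $e^{Z_s/2}\le1+Z_s$. By \eqref{eq:drift}, $\E_{s-1}e^{Z_s/2-\beta_s}\le1$. As $\Lambda\le y$ always, we get $\E e^{\Phi(L_k)/2}\le e^y$.

For $x\ge d$ we have $f(x)\ge e^{-2}/2\ge1/15$, so $L_k\le y+15\Phi(L_k)$. Therefore
\[
\E(L_k-61y)_+\le15\,\E(\Phi(L_k)-4y)_+\le30\,\E e^{\Phi(L_k)/2-2y}\le30e^{-y}.
\]
Adding the two copies concludes the proof.
\end{proof}

\section{Algorithm \guard}\label{sec:guard}

When $d=p$ we define \guard to be \alt. Lemma~\ref{lem:wc}, applied to each copy, shows that it is $3p$-competitive. Together with Theorem~\ref{thm:alt}, this proves Theorem~\ref{thm:main} in that case.

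When $d<p$ the exponent used by \alt may be much larger than $\log m$, and Lemma~\ref{lem:wc} no longer suffices. We then use \greedy{d} as a safeguard.

\begin{algorithm}[H]
\caption{\guard (for $d<p$)}
\begin{algorithmic}[0]
\State Simulate \alt and \greedy{d} separately, each on the entire input.
\For{each time $t$}
\State Let $U^t$ and $G^t$ be their respective load vectors, including job $t$.
\State If $\|U^t\|_p\le250\|G^t\|_p$, pick the option of \alt. Otherwise pick that of \greedy{d}.
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis in the worst-case model.}
The options taken from \alt add up to at most $U^t$, where $t$ is the last time one of them is taken. So their total has norm at most $250\|G^n\|_p$. The other options add up to at most $G^n$. By Lemma~\ref{lem:wc}, $\|G^n\|_p\le\|G^n\|_d\le\frac d{\ln2}\|S^*\|_d\le3dB$. This proves part (a) of Theorem~\ref{thm:main}.

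\paragraph{Analysis in the random-order model.}
Let $\tau$ be the last time the algorithm follows \greedy{d}, with $\tau=0$ if it never does. Then
\begin{equation}\label{eq:guard}
\text{load}\le\|U^n\|_p+\|G^\tau\|_p\qquad\text{and}\qquad250\|G^\tau\|_p\le\|U^\tau\|_p.
\end{equation}
If $B\le d$, the load is at most $2\|U^n\|_p$, and Lemma~\ref{lem:large}(a) applies. If $B>d$, then $\rho(B)\ge d\ln2$. So by Lemma~\ref{lem:large}(b) it remains to show that $\E\|G^\tau\|_p=O(d)$.

We view the input backwards, in the spirit of \cite{KRTV}. Let $\OPT_t$ be the optimum of the first $t$ jobs, which is non-decreasing in $t$. For $j\ge0$ define
\[
y_j=2^jd,\qquad\sigma_j=\max\{0\le t\le n:\OPT_t\le y_j\},\qquad W_j=\big(\|U^{\sigma_j}\|_p-122y_j\big)_+.
\]
The event $\{\sigma_j=t\}$ is unaffected by permuting the first $t$ jobs. Hence, conditioned on $\sigma_j$ and on the set of the first $\sigma_j$ jobs, these jobs form a random-order instance with optimum at most $y_j$. Since \alt does not use $n$, the vector $U^{\sigma_j}$ is exactly its output on this instance. Lemma~\ref{lem:large}(c) gives $\E W_j\le60e^{-y_j}$.

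Suppose that $\|G^\tau\|_p>d$, and take the least $j$ with $\OPT_\tau\le y_j$. Then $\tau\le\sigma_j$. Also $y_j<2\|G^\tau\|_p$, because either $j=0$ or $y_j/2<\OPT_\tau\le\|G^\tau\|_p$. By \eqref{eq:guard},
\[
W_j\ge250\|G^\tau\|_p-122y_j\ge\|G^\tau\|_p.
\]
So $\|G^\tau\|_p\le d+\sum_jW_j$ always holds, and $\E\|G^\tau\|_p\le d+60\sum_je^{-2^jd}=O(d)$. This completes the proof of Theorem~\ref{thm:main}.

\appendix
\bigskip
\noindent{\LARGE\bf Appendix}

\section{Proof of Theorem~\ref{thm:lb}}\label{app:lb}

The upper bound follows from Theorem~\ref{thm:main}. For the lower bound we use random instances. Averaging over them shows that we may fix the random bits of the algorithm.

The quantity $\Reg(m,B)$ is non-decreasing in $B$, and also in $m$, since we can add idle machines. Scaling all loads by $\lambda\in(0,1]$, or replacing each machine by $k$ copies that receive identical loads, gives
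\begin{equation}\label{eq:reduce}
\Reg(m,\lambda B)\ge\lambda\Reg(m,B),\qquad\Reg(km,k^{1/p}B)\ge k^{1/p}\Reg(m,B).
\end{equation}
Let $h=\lfloor\min\{p,\log_2m\}\rfloor$, so that $1\le h\le d\le3h$, and write $Q(b)=\Reg(2^h,b)$. For $k=\lfloor m/2^h\rfloor$ we have $M/4\le k^{1/p}\le M$. Hence $\Reg(m,B)\ge\frac M4Q(B/M)$, and it suffices to prove
\begin{equation}\label{eq:goal}
Q(b)=\Omega\big((1-1/p)\rho(b)\big).
\end{equation}
On at most $2^h\le2^p$ machines, the $\ell_p$-norm is at most twice the $\ell_\infty$-norm. We use four constructions, summarized in the next lemma.

\begin{lemma}\label{lem:four}
There are universal constants $c_1,c_2>0$ such that, for positive integers $k,N,K,h',n$:
\begin{enumerate}
\item[(i)] $Q(2)\ge(1-1/p)/4$.
\item[(ii)] If $k\ge16$ and $k^{2kN}\le2^h$, then $Q(2N)\ge kN/8$.
\item[(iii)] If $h'\le h$, $K\ge4$ and $h'K\le c_1p$, then $Q(4h'K^2)\ge c_1h'K$.
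\item[(iv)] If $p<\infty$, then $Q(2n)\ge(p-1)\big(c_2\ln\frac{nh}{2p^2}-2\big)$.
\end{enumerate}
\end{lemma}

We first deduce \eqref{eq:goal}. By \eqref{eq:reduce} we may assume $b\ge1$. We claim that
\begin{equation}\label{eq:mid}
Q(b)=\Omega\big((1-1/p)u\big),\qquad\text{where }u=\min\{b,\sqrt{bh},p\}.
\end{equation}
Let $\gamma=\min\{c_1,1/32\}$. If $\gamma u<4$, the claim follows from $Q(b)\ge Q(2)/2$ and (i). Otherwise let $h'=\min\{h,\lfloor\gamma u/4\rfloor\}$ and $K=\lfloor\gamma u/h'\rfloor\ge4$. Then $\gamma u/2\le h'K\le\gamma u\le c_1p$. Moreover $4h'K^2\le4\gamma^2u^2/h'\le b$: if $h'=h$ this uses $u^2\le bh$, and otherwise it uses $h'\ge\gamma u/8$ and $u\le b$. So (iii) proves \eqref{eq:mid}.

Now let $C$ be a large universal constant.
\begin{itemize}
\item Suppose $1\le b\le d$. Then $u\ge b/2$, so \eqref{eq:mid} suffices if $d\le Cb$. Otherwise let $N=\lfloor b\rfloor$, and let $k$ be the largest integer with $2k\log_2k\le h/N$. Then $k\ge16$ and $kN=\Theta(d/\ln(ed/b))$. Apply (ii) and $Q(b)\ge Q(2N)/2$.
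\item Suppose $b>d$. Then $u\ge\frac12\min\{\sqrt{bd},p\}$ and $\rho(b)\le\sqrt{bd}$, so \eqref{eq:mid} suffices if $\sqrt{bd}\le Cp$. Otherwise (iv) with $n=\lfloor b\rfloor$ gives
\[
Q(b)\ge\frac{p-1}2\Big(c_2\ln\frac{bd}{12p^2}-2\Big)=\Omega\big((p-1)\ln(1+\sqrt{bd}/p)\big).
\]
\end{itemize}
It remains to prove Lemma~\ref{lem:four}.

\paragraph{Proof of (i).}
Take two machines and the jobs $\{e_1,e_2\}$ and $\{e_i\}$, with $i\in\{1,2\}$ uniformly random. Then $\OPT=2^{1/p}$. With probability $1/4$ the first of these jobs arrives first and is placed on machine $i$. So the regret is at least $(2-2^{1/p})/4\ge(1-1/p)/4$.

\paragraph{Proof of (ii).}
We take enough copies of a halving instance, of the kind used in \cite{ANR}, that one of them is likely to arrive in its worst order.

A \emph{block} has $2^k$ machines, which are the leaves of a complete binary tree, and a uniformly random hidden leaf $\ell$. For each level $j=1,\dots,k$ it has $N$ identical jobs with two options. Each option puts load $1$ on all leaves below one of the two children of the depth-$(j-1)$ ancestor of $\ell$. Always choosing the child that does not contain $\ell$ gives maximum load $N$. The instance consists of $k^{kN}$ independent blocks on disjoint machines. It uses at most $k^{2kN}$ machines and has $\OPT\le2N$.

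The jobs of a block arrive sorted by increasing level with probability at least $k^{-kN}$, independently for different blocks. So with probability at least $1-1/e\ge1/2$ some block is sorted. Condition on such an order, and fix a sorted block. When one of its level-$j$ jobs arrives, the $j$th turn on the path to $\ell$ is independent of everything seen so far. Hence $\ell$ receives expected load $kN/2$. The regret is at least $kN/4-2N\ge kN/8$.

\paragraph{Proof of (iii).}
We use a hypercube construction in the style of \cite{AWY,Mol17}. The machines are the points $\sigma\in\{\pm1\}^{h'}$. For each $j\le h'$ there are $K^2$ \emph{fixed} jobs, each with the single option $((1+\xi\sigma_j)/2)_\sigma$ for its own independent uniform sign $\xi$. There are also $K$ \emph{flexible} jobs, for which the algorithm chooses the sign. The number of jobs is at most $2h'K^2$, so $\OPT\le4h'K^2$.

Let $Z_j$ and $T_j$ be the sums of the fixed and of the chosen signs in group $j$. The maximum load is $\frac12\sum_j(K^2+K+|Z_j+T_j|)$. Since $Z_j\equiv K\pmod2$, the least possible value of $|Z_j+T_j|$ is $(|Z_j|-K)_+$. When $|Z_j|\ge K$, half the excess over this value equals the number of chosen signs that agree with $Z_j$. So the excess maximum load is at least the number of flexible jobs whose sign $a$ satisfies $aZ_j\ge K$, where $j$ is the group of the job.

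Fix a flexible job. With probability at least $1/2$, at most $K^2/2$ fixed jobs of its group precede it. Given this, Chebyshev's inequality shows that their signs sum to at most $K$ in absolute value with probability at least $1/2$. The remaining $N'\ge K^2/2\ge8$ signs are independent of the past. Their sum times $a$ is at least $\sqrt{8N'}\ge2K$ with probability bounded below by a universal constant: this probability is positive for each $N'\ge8$, and has a positive limit by the central limit theorem.

Thus the regret for $\ell_\infty$ is at least $c\,h'K$ for a universal $c>0$. Passing to $\ell_p$ does not decrease the load of the algorithm. It increases the optimum by at most $(2^{h'/p}-1)\cdot2h'K^2\le2(h'K)^2/p\le2c_1h'K$. Taking $c_1=c/3$ proves (iii).

\paragraph{A two-machine gadget for (iv).}
As in Bray's lower bound for the multisecretary problem \cite{Bray}, the logarithm comes from comparing a continuously distributed quantity with a price that has to be learned. We choose the prices first, and then design the jobs so that these prices are exactly optimal. The gadget makes sense for any integer $h$ with $1\le h\le p<\infty$.

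Let $\alpha=\frac1{8p}$ and $\kappa=1-\frac1{2h}$. For $\theta\in[0,1]$ define
\[
w(\theta)=(1+\alpha\theta)^{p-1},\qquad\mu(\theta)=\kappa\,(1,\,1+\alpha\theta),\qquad y(\theta)=\frac{(1,\,w(\theta))}{1+w(\theta)}.
\]
Then $1\le w\le2$ and $w'\ge(p-1)\alpha/2$. The price vector $y(\theta)$ is proportional to $\mu(\theta)^{p-1}$.

For $x\in[0,1]$ consider the options $\phi^0(x)=(\alpha w(x),0)$ and $\phi^1(x)=(0,\alpha)$. Under the prices $y(\theta)$ the cheaper one, which we call \emph{correct}, is $\phi^0$ if $x<\theta$ and $\phi^1$ otherwise. Let $\err\ge0$ be the price of the chosen option minus that of the correct one. A wrong choice has
\begin{equation}\label{eq:err}
\err=\frac{\alpha|w(x)-w(\theta)|}{1+w(\theta)}\ge\frac{(p-1)\alpha^2}6\,|x-\theta|.
\end{equation}
For uniform $x$, the correct option has mean $\bar\phi(\theta)=\alpha\big(\int_0^\theta w,\ 1-\theta\big)$. Define
\[
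(\pi_0(\theta),\pi_1(\theta))=\mu(\theta)-\bar\phi(\theta).
\]
Both $\pi_0$ and $\pi_1$ are $2\alpha$-Lipschitz and stay within $2\alpha\le\frac1{4h}$ of $\kappa$. So they take values in $[1-\frac3{4h},1-\frac1{4h}]$, and $\pi_i(1-\pi_i)\ge\frac1{16h}$.

\begin{lemma}\label{lem:guess}
Let $\theta$ and $x$ be independent and uniform on $[0,1]$, and let $s\ge2p^2/h$. A player sees $x$ and at most $s$ bits that are independent given $(\theta,x)$, each with prescribed mean $\pi_0(\theta)$ or $\pi_1(\theta)$. The player may also see side information independent of all of these, and then chooses $\phi^0(x)$ or $\phi^1(x)$. Then $\E[\err]\ge c_0\frac{p-1}{sh}$, where $c_0=2^{-15}$.
\end{lemma}

\begin{proof}
We use Le Cam's two-point method. Let $\eta_0=p/\sqrt{8sh}\le1/4$. Fix the side information, $x\in[\frac14,\frac34]$ and $\eta\in(0,\eta_0]$, and compare $\theta=x-\eta$ with $\theta=x+\eta$.

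The Kullback--Leibler divergence between Bernoulli laws with means $a$ and $a'$ is at most $(a-a')^2/(a'(1-a'))$. So the divergence between the two laws of the bits is at most $s\cdot(4\alpha\eta)^2\cdot16h\le1/2$. By Pinsker's inequality their total variation distance is at most $1/2$. The correct options differ in the two cases, so the two probabilities of a wrong choice add up to at least $1/2$.

Integrating over $x$ and $\eta$ gives $\E\big[|x-\theta|\mathbf 1_{\text{wrong}}\big]\ge\frac12\int_0^{\eta_0}\frac\eta2\dd\eta=\frac{p^2}{64sh}$. Now apply \eqref{eq:err}.
\end{proof}

\paragraph{Proof of (iv).}
We take a tensor power of the gadget, on the machine set $\{0,1\}^h$. Draw $\theta_1,\dots,\theta_h$ independently and uniformly from $[0,1]$. Given $\theta$, the $n$ jobs are i.i.d., so permuting them does not change the law of the input.

To generate a job, draw independently for each $j\le h$ a uniform $x_j\in[0,1]$ and a pair $\xi_j\in\{0,1\}^2$ of independent bits with means $\pi_0(\theta_j)$ and $\pi_1(\theta_j)$. The options of the job are
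\[
\frac12\bigotimes_{j=1}^h\big(\xi_j+\phi^{a_j}(x_j)\big),\qquad a\in\{0,1\}^h.
\]
Their entries are at most $\frac12(1+2\alpha)^h\le1$, so $\OPT\le2n$. We may reveal all the $x_j$ and $\xi_j$ to the algorithm when the job arrives.

Let $v^t$ be the option chosen for job $t$, and let $o^t$ be the option in which every $a_j$ is correct. By the definition of $\pi_0$ and $\pi_1$, we have $\E[o^t\mid\theta]=\bar\mu:=\frac12\bigotimes_j\mu(\theta_j)$. Lemma~\ref{lem:moment}, applied conditionally on $\theta$, gives
\begin{equation}\label{eq:optUB}
\E\,\OPT\le n\,\E\|\bar\mu\|_p+2(p-1).
\end{equation}

Let $Y=\bigotimes_jy(\theta_j)$, which is a probability vector proportional to $\bar\mu^{p-1}$. With $q=p/(p-1)$, the vector $g=Y/\|Y\|_q$ satisfies $\ip g{\bar\mu}=\|\bar\mu\|_p$ and $\|Y\|_q\le1$. The inner product of $Y$ with an option is $\frac12\prod_j\ip{y(\theta_j)}{\xi_j+\phi^{a_j}(x_j)}$, and the correct choice minimizes each factor. So $\ip Y{v^t-o^t}\ge0$, and
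\begin{equation}\label{eq:algLB}
\E\Big\|\sum_tv^t\Big\|_p\ge\sum_t\E\ip g{v^t}\ge n\,\E\|\bar\mu\|_p+\sum_t\E\ip Y{v^t-o^t}.
\end{equation}

Fix $t\ge p^2/h$, and let $\mathcal A$ be the event that all $2h$ bits of job $t$ equal $1$. Conditioned on $\theta$, on the earlier jobs and on the $x_j$ of job $t$, its probability is at least $(1-\frac3{4h})^{2h}\ge\frac1{16}$. Let $\hat a$ be the choice that the algorithm would make on $\mathcal A$. It is a function of the earlier jobs and of the $x_j$ of job $t$. Let $\err_j$ be the error of $\hat a_j$ in the $j$th gadget.

On $\mathcal A$ every factor in the product above is at least $1$, so $\ip Y{v^t-o^t}\ge\frac12\sum_j\err_j$. Apart from the current $x_j$ and fewer than $2t$ earlier bits of gadget $j$, everything that $\hat a_j$ depends on is independent side information. Lemma~\ref{lem:guess} with $s=2t$ therefore gives
\[
\E\ip Y{v^t-o^t}\ge\frac1{16}\cdot\frac12\cdot h\cdot\frac{c_0(p-1)}{2th}=\frac{c_0(p-1)}{64t}.
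\]
Since $p^2/h\ge1$, the sum of $1/t$ over $p^2/h\le t\le n$ is at least $\ln\frac{nh}{2p^2}$. Together with \eqref{eq:optUB} and \eqref{eq:algLB}, this proves (iv) with $c_2=c_0/64$. The proof of Theorem~\ref{thm:lb} is complete. \qed

\section{Proof of Theorem~\ref{thm:unrelated}}\label{app:unrelated}

The upper bound follows from Theorem~\ref{thm:greedy}. For the lower bound, form $k=\lfloor m/2\rfloor$ disjoint pairs of machines. Let $M'=(2k)^{1/p}\in[M/2,M]$ and $b=B/M$.

\paragraph{Small $b$.}
Place an independent copy of the instance from Lemma~\ref{lem:four}(i) on each pair. Then $\OPT=M'$. The number $X$ of pairs in which both jobs end up on one machine has $\E X\ge k/4$. The load $(2k+(2^p-2)X)^{1/p}$ is concave in $X\in[0,k]$, so it is at least $M'+\frac Xk\,k^{1/p}(2-2^{1/p})$. The regret is thus $\Omega_p(M)$. By scaling and monotonicity, this proves the theorem when $b$ is at most any given constant depending on $p$.

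\paragraph{Large $b$.}
Use the gadget with $h=1$, and let $N=\lfloor b/2\rfloor$. Each pair $j$ has its own uniform $\theta_j$ and $3N$ jobs, which are independent given $\theta_j$. There are $N$ fixed jobs for its first machine, whose sizes are bits with mean $\pi_0(\theta_j)$, and $N$ fixed jobs for its second machine, whose sizes are bits with mean $\pi_1(\theta_j)$. There are also $N$ flexible jobs $\{\phi^0(x),\phi^1(x)\}$, each with its own uniform $x$. Always $\OPT\le2NM'\le B$.

Let $\bar\mu$ be the concatenation of the vectors $\mu(\theta_j)$. Given $\theta$, the correct options produce a load vector with mean $N\bar\mu$. So Lemma~\ref{lem:moment} gives $\E\,\OPT\le N\,\E\|\bar\mu\|_p+(p-1)M'$.

Let $g=(\bar\mu/\|\bar\mu\|_p)^{p-1}$. As $1\le w\le2$, the restriction of $g$ to pair $j$ equals $\lambda_jy(\theta_j)$ for some $\lambda_j\ge M'/(2k)$. Arguing as in \eqref{eq:algLB}, the expected load is at least $N\,\E\|\bar\mu\|_p+\frac{M'}{2k}\sum\E[\err]$, where the sum is over the $kN$ flexible jobs.

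For a flexible job, the number $s$ of earlier fixed jobs of its pair is uniform on $\{0,\dots,2N\}$. Conditioning on the arrival order and applying Lemma~\ref{lem:guess}, we find that the regret is at least
\[
\frac{M'N}{2(2N+1)}\sum_{2p^2\le s\le2N}\frac{c_0(p-1)}s-(p-1)M'\ \ge\ (p-1)M'\Big(\frac{c_0}6\ln\frac N{2p^2}-1\Big).
\]
This is $\Omega_p(M\ln(1+b))$ once $b$ is large in terms of $p$. \qed

\section{Proof of Lemma~\ref{lem:invert}}\label{app:calc}

(a) Let $a=p-1$. If $a\ge1$, then $1-(1+1/x)^{-a}\le\min\{1,a/x\}\le\frac{2a}{a+x}$, so $z-F(z)\le2a\ln(1+z/a)$. If $a\le1$, then $1-(1+1/x)^{-a}\le a\ln(1+1/x)$, so $z-F(z)\le a(1+\ln(1+z))$. In both cases,
\[
z\le u+2a\big(1+\ln(1+z/p)\big).
\]
Since $a\le p$ and $\ln(1+z/p)\le\ln4+\frac z{4p}$, this implies $z\le2u+10p$. Substituting this bound into the logarithm proves (a).

(b) Let $\ell=\ln(e\kappa/u)\ge1$ and $z_0=6\kappa/\ell$. Keeping only the upper half of the interval of integration,
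\[
\int_0^{z_0}e^{-\kappa/x}\dd x\ge\frac{z_0}2e^{-2\kappa/z_0}=u\cdot\frac{3e^{2\ell/3-1}}\ell\ge2u,
\]
where the last step uses $e^{x-1}\ge x$. Hence $z\le z_0$. \qed

\end{document}
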